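\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}

\title{The Minimum Number of Colored Ray Configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We count the circular color sequences that rays shot from $n$ red and $n$ blue points in general position can form at infinity.
We first consider pairwise-disjoint rays and show that the minimum of this number over all point sets is $2^{\Theta(\sqrt n\log n)}$.
The previous lower bounds were $2^{\Omega(n^{1/3})}$ in general position and $2^{\Omega(\sqrt n)}$ in strong general position.
We then consider rays that pairwise cross, for which Fabila-Monroy et al.\ conjectured a lower bound of $\Omega(2^{\sqrt n})$.
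We disprove the conjecture and determine the correct exponent: the minimum is $2^{n^{1/3+o(1)}}$.
\end{abstract}

\section{Introduction}

Let $S$ be a set of $n$ red and $n$ blue points in the plane, no three on a line, and shoot from each point a ray of its own color.
Far from $S$, the colors of the rays spell a circular word, called a \emph{configuration}.
How many configurations does every such set admit if the rays must be pairwise disjoint?
How many if they must pairwise cross?

Garc\'ia et al.~\cite{GHTU} studied disjoint rays from labeled points, and proved that every point set yields exponentially many cyclic permutations.
The colored problem is due to Fabila-Monroy et al.~\cite{FM}.
Write $\gamma^{\min}_{\rm gp}(n)$ and $\gamma^{\min}_{\rm sgp}(n)$ for the minimum number of configurations realized by disjoint rays, over sets in general and in strong general position, respectively.
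They proved \cite[Theorems 1, 3 and 5]{FM} that
\[
\gamma^{\min}_{\rm gp}(n)=\Omega(2^{n^{1/3}}/n),\qquad
\gamma^{\min}_{\rm sgp}(n)=\Omega(2^{\sqrt n}/n),\qquad
\gamma^{\min}_{\rm gp}(n)=2^{O(\sqrt n\log n)}.
\]
Their main open question asks for a lower bound for pairwise-crossing rays.
They conjectured that such rays realize $\Omega(2^{\sqrt n})$ configurations from every set in strong general position \cite[Section 5]{FM}.
We know of no later progress on either problem.

We show in Section~\ref{sec:disjoint} that both minima above are $2^{\Theta(\sqrt n\log n)}$.
Section~\ref{sec:cross} deals with pairwise-crossing rays.
We construct sets in strong general position with only $2^{O(n^{1/3}\log^{5/3}n)}$ configurations, which refutes the conjecture (Section~\ref{sec:few}).
We then prove that every set in general position has $2^{\Omega(n^{1/3}/\log n)}$ of them (Section~\ref{sec:many}).

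Both lower bounds start from a pair of nearly avoiding subsets, a tool introduced by Pach, Rubin and Tardos~\cite{PRT}.
We work with the levels of the dual arrangement of such a pair, as Gehrunger~\cite{G} does in his proof that linear crossing families exist.
Two further ideas come from~\cite{FM}: placing one color in tiny clusters to limit alternations, and doubling the number of configurations by perturbing a line through a red and a blue point.

\section{Notation and definitions}

Throughout, $S=R\cup B$ consists of $n$ red and $n$ blue points in general position, $n$ is large, and implied constants are absolute.
The set is in \emph{strong general position} if, in addition, no two lines spanned by it are parallel.
A set of rays \emph{from} $S$ has one ray with apex at each point.
It \emph{realizes} the configuration read clockwise on a large circle.
The \emph{alternation number} of a configuration is its number of maximal red blocks.
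A configuration can be written as a linear word in at most $2n$ ways, and at most $(n+1)^{2k}$ configurations have alternation number at most $k$.

Two rays \emph{cross} if they have a single common point, interior to both.
A set of rays is \emph{full-crossing} if its members pairwise cross.
The \emph{inverse} of a ray is the opposite ray with the same apex.
In a full-crossing set, no inverse ray meets the supporting line of another ray, and the inverse rays realize the same configuration as the original ones.
Let $\gamma(S)$ and $\mu(S)$ be the numbers of configurations realized from $S$ by pairwise-disjoint rays and by full-crossing sets, respectively.
Neither changes if we reflect $S$ or exchange the colors.

We choose coordinates in which the points of $S$ have distinct heights.
A line or ray has \emph{direction} $\theta$ if it is parallel to $(\theta,1)$.
The \emph{dual} of $p=(x_p,y_p)$ is the graph of $p^*(\theta)=x_p-\theta y_p$, colored like $p$.
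Thus $q$ lies to the right of the line through $p$ with direction $\theta$ if and only if $q^*(\theta)>p^*(\theta)$.
Let $\cL$ be the set of the $2n$ dual lines.
No two of them are parallel and no three are concurrent.
The mirror image $x\mapsto -x$ acts on the dual plane as a \emph{half-turn}, which preserves slopes.

\section{Disjoint rays}\label{sec:disjoint}

In this section we prove the following result.

\begin{theorem}\label{thm:disjoint}
Every set $S$ in general position has $\gamma(S)=2^{\Omega(\sqrt n\log n)}$, and this is tight even in strong general position.
Hence $\gamma^{\min}_{\rm gp}(n)$ and $\gamma^{\min}_{\rm sgp}(n)$ are both $2^{\Theta(\sqrt n\log n)}$.
\end{theorem}

We need three lemmas, all of which serve again in Section~\ref{sec:cross}.

\subsection{Bundles of dual lines}

The first lemma is a bichromatic form of \cite[Lemma 3.3]{PRT}.
We give a short proof using Willard's partition~\cite{W}.

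\begin{lemma}\label{lem:avoid}
After a translation and possibly an exchange of colors, there are sets $R'\subset R$ above the $x$-axis and $B'\subset B$ below it, both of size $m=\Omega(n)$, with the following property.
At most $10^{-5}m^2$ pairs of points within one of these sets span a line meeting the convex hull of the other.
\end{lemma}

\begin{proof}
Let the $x$-axis halve $S$.
There are as many red points above it as blue points below it, and we may assume that this number is at least $n/2$.
Fix $d$ with $(3/4)^d\le10^{-5}$, and keep $4^dm$ of these points of each color, where $m=\lfloor n/(2\cdot4^d)\rfloor$.

By the ham-sandwich theorem, two lines cut a set of $4k$ points into four open quadrants with $k$ points each.
Any line misses one of these quadrants.
Iterating, we split each color into $4^d$ parts of size $m$, so that any line meets the convex hulls of at most $3^d$ of them.
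For a random part of each color, the expected number of pairs in question is at most $2\binom m2(3/4)^d$.
\end{proof}

Let $\cR$ and $\cB$ be the duals of $R'$ and $B'$.
The lines of $\cR$ have negative slope and those of $\cB$ have positive slope.
Let $\rho_i(\theta)$ and $\beta_j(\theta)$ be the $i$th smallest value at $\theta$ of a line of $\cR$ and the $j$th smallest value of a line of $\cB$.
Each $\beta_j-\rho_i$ is strictly increasing and has a single zero $\theta_{ij}$.

A \emph{bundle} $K$ is a set of lines of $\cB$ together with abscissae $\theta_K^-<\theta_K^0<\theta_K^+$.
Put $I_K=[\theta_K^-,\theta_K^+]$.
Let $Q_K$ be the closed region over $I_K$ between the lower and upper envelopes of $K$.

\begin{lemma}\label{lem:bundles}
Let $s\le m/60$ be a positive multiple of $4$.
After possibly reflecting $S$ and exchanging the colors, there is a family $\cK$ of $\Theta(n^2/s^2)$ bundles of $s$ lines each, with the following properties.
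\begin{enumerate}[(a)]
\item Every line of $K$ crosses a line of $\cR$ over $(\theta_K^-,\theta_K^0)$, and another over $(\theta_K^0,\theta_K^+)$.
\item For some $i$, all lines of $K$ are strictly below $\rho_{i+1}$ at $\theta_K^-$ and strictly above $\rho_{i+s}$ at $\theta_K^+$.
\item Over $I_K$, a line of $K$ meets at most $s/4$ other lines of $\cB$ and $O(s)$ lines of $\cR$.
A vertical segment in $Q_K$ meets $O(s)$ lines of $\cR\cup\cB$.
\item The regions $Q_K$ are pairwise disjoint.
A segment crossed by $x$ lines of $\cR\cup\cB$ meets $O(1+x/s)$ of them.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $i_0,j_0\equiv1\pmod{20s}$ with $1\le i_0,j_0\le m-20s$.
The \emph{cell} $(i_0,j_0)$ is the set of points strictly between $\rho_{i_0}$ and $\rho_{i_0+20s}$ and strictly between $\beta_{j_0}$ and $\beta_{j_0+20s}$.
There are $M^2$ pairwise-disjoint cells, where $m/(40s)\le M\le m/(20s)$.

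To each cell belong the $25$ pairs $(i,j)$ with $i-i_0$ and $j-j_0$ in $\{0,4s,\dots,16s\}$.
Call $(i,j)$ \emph{blue} if $\beta_{j+4s}(\theta_{ij})\le\rho_{i+4s}(\theta_{ij})$, and \emph{red} if the reverse weak inequality holds.
Reflecting $S$ in the $x$-axis and exchanging the colors swaps the two notions.
So we may assume that at least half of the cells have $13$ or more blue pairs.

A crossing of two lines of $\cB$ inside a cell has lines of $\cR$ above and below it.
It therefore corresponds to a pair counted in Lemma~\ref{lem:avoid}.
Hence at most $8\cdot10^{-5}m^2/s^2<M^2/4$ cells contain more than $s^2/8$ such crossings.
This leaves at least $M^2/4$ cells with $13$ or more blue pairs and at most $s^2/8$ such crossings.
We build one bundle in each.

The cell has three blue pairs $(i_1,j),(i_2,j),(i_3,j)$ with $i_1<i_2<i_3$.
Let $\theta_K^-,\theta_K^0,\theta_K^+$ be $\theta_{i_1j},\theta_{i_2j},\theta_{i_3j}$.
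By monotonicity, $\rho_{i_1}\le\beta_j$ and $\beta_{j+4s}\le\rho_{i_3+4s}$ on $I_K$.
So the part of the plane over $I_K$ strictly between $\beta_j$ and $\beta_{j+4s}$ lies in the cell.

Consider the $2s$ lines of $\cB$ with ranks $j+s+1,\dots,j+3s$ at $\theta_K^-$.
Over $I_K$, each stays strictly between $\beta_j$ and $\beta_{j+4s}$ at least until its $(s/4+1)$st crossing with another line of $\cB$, inclusive.
Thus at most $2(s^2/8)/(s/4)=s$ of them have more than $s/4$ such crossings over $I_K$.
Let $K$ consist of $s$ of the others.

Then $Q_K$ lies in the cell, which gives (c) and the disjointness in (d).
For $t=1,2,3$, the lines of $K$ are strictly between $\rho_{i_t}$ and $\rho_{i_t+4s}$ at $\theta_{i_tj}$, which gives (a) and (b).
Finally, the cell containing a point is determined by the numbers of lines of $\cR$ and of $\cB$ strictly below it.
Along the segment in (d) these two numbers have total variation at most $x$, so the segment visits $O(1+x/s)$ cells.
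\end{proof}

These properties are preserved by the half-turn.
By (d), bundles that share a line have disjoint intervals.

\subsection{Bounds on $\gamma(S)$}

The third lemma adapts the construction in \cite[Theorem 2]{FM}.
Given $N\ge1$, let $J_i=[(i-1)/N,i/N)$ and $a_i=((i-\frac12)/N,1)$ for $1\le i\le N$.
Call a blue set \emph{generic} if it is in strong general position and spans no line through a point $a_i$.

\begin{lemma}\label{lem:clusters}
There is an open disk $\Delta$ such that every generic set of $n$ blue points in $\Delta$ extends to a set $S$ in strong general position with the following property.
If $H$ is a set of pairwise-disjoint rays from $S$, and the directions of its upward blue rays meet at most $g$ of the intervals $J_i$, then its alternation number is at most $1+\lceil n/N\rceil+3g$.
\end{lemma}

\begin{proof}
Take small disks $\Delta$ about the origin and $D_i$ about $a_i$, and let $D$ be the convex hull of $\bigcup D_i$.
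By continuity, we can arrange two things.
First, rays that start in different disks $D_i$ and both meet $\Delta$ cross.
Second, a ray from $\Delta$ that meets $D$ has its direction in some $J_i$, misses all $D_j$ with $j\ne i$, and passes to the right of them if $j<i$ and to the left if $j>i$.
Given the blue points, shrink the disks $D_i$ further, so that rays from distinct blue points that meet the same $D_i$ cross.
Place the red points generically, at most $\lceil n/N\rceil$ in each $D_i$.

Remove from $H$ the red rays meeting $\Delta$, of which there are at most $\lceil n/N\rceil$, and the blue rays meeting $D$.
The remaining red rays together with $D$ form a connected set, and so do the remaining blue rays together with $\Delta$.
These two sets are disjoint, so at most one red block remains.

The removed blue rays with direction in $J_i$ form three groups: those passing to the left of $D_i$, those passing to its right, and at most one meeting it.
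The region bounded by two rays of one group and the segment joining their apices contains no red point.
A red ray could enter it only through $\Delta$, so no remaining red ray appears between the two.
Hence restoring a group adds at most one alternation, as does restoring a red ray.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:disjoint}]
For the upper bound, apply Lemma~\ref{lem:clusters} with $N=g=\lceil\sqrt n\rceil$.
All alternation numbers are then $O(\sqrt n)$, so $\gamma(S)=2^{O(\sqrt n\log n)}$.

For the lower bound, we find $\Omega(\sqrt n)$ disjoint wedges, each with a blue apex and about $\sqrt n$ red points inside.
Apply Lemma~\ref{lem:bundles} with $s=4\lfloor\sqrt n\rfloor$.

\medskip\noindent\emph{A common line.}
Let $w$ be one of the $s/4$ lines of largest slope in a bundle $K$.
By (c), at least $s/2$ lines of $K$ have smaller slope than $w$ and miss $w$ over $I_K$.
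At least $s/4$ of them lie on the same side of $w$ there.
There are $\Omega(n^{3/2})$ such pairs $(K,w)$, so one line $w$ and one side occur for $\Omega(\sqrt n)$ bundles.
By the half-turn we may assume that this is the upper side.

Take $A=\Omega(\sqrt n)$ of these bundles, with $A\le s/4$, and number them $K_1,\dots,K_A$ from left to right.
Choose distinct lines $x_a\in K_a$ that have smaller slope than $w$ and lie above $w$ over $I_{K_a}$.
Then $x_a$ is above $w$ at every abscissa up to $\theta^+_{K_a}$.

\medskip\noindent\emph{The wedges.}
Start with $U=\{x_1,\dots,x_A\}$ and perform rounds $a=1,\dots,A$.
In round $a$, first discard from $U$ the lines that are not strictly above $w$ at $\theta_{K_a}^+$.
If $x_a$ was \emph{used} in an earlier round, skip the rest of the round.
Otherwise $x_a\in U$, and we consider the lower envelope of $U$ over $I_{K_a}$.
It starts weakly below $x_a$ and ends above $w$.
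By (b), at least $s$ lines of $\cR$ cross it over the interior of $I_{K_a}$, and none does so at a breakpoint.
Select the edge with the most crossings, declare its line used, and remove that line from $U$.

Each skipped round corresponds to a different used line, so at least $A/2$ rounds are not skipped.
At a breakpoint the envelope passes to a line of smaller slope.
From then on, this line is strictly below all lines of $U$ of larger slope.
So no line is entered at two breakpoints, and there are at most $A$ breakpoints in all rounds together.
It follows that $k\ge A/4$ of the rounds not skipped have an envelope with at most four edges.
In these rounds the selected edge has at least $s/4$ crossings.

Renumber these rounds $1,\dots,k$, and let $b_a^*$ be the line used in round $a$.
Shrink its edge slightly, keeping the crossings, to an interval $[\alpha_a,\omega_a]$ whose ends are not directions of lines spanned by $S$.
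Let $W_a$ be the union of the upward rays from $b_a$ with direction in $[\alpha_a,\omega_a]$, and let $L_a$ be the line through $b_a$ with direction $\omega_a$.
Then $W_a$ has at least $s/4$ red points in its interior.
For $a<a'$ we have $\omega_a<\alpha_{a'}$.
Moreover $b_{a'}$ is strictly to the right of $L_a$, because $b_{a'}^*$ was still in $U$ in round $a$.

\medskip\noindent\emph{The rays.}
Let $P_a$ be the region weakly to the left of $L_a$ and strictly to the right of $L_1,\dots,L_{a-1}$.
An upward ray from $P_a$ with direction in $[\alpha_a,\omega_a]$ stays in $P_a$; in particular $W_a\subset P_a$.
We shoot upward rays from the points of $S$ other than $b_1,\dots,b_k$ as follows.
\begin{itemize}
\item A point of $W_a$ shoots directly away from $b_a$.
\item A point of $P_a\setminus W_a$ shoots in direction $\alpha_a$. It lies strictly to the left of the line through $b_a$ with this direction, so its ray misses $W_a$.
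\item A point in no $P_a$ shoots in direction $\omega_k$.
\end{itemize}
These rays are pairwise disjoint.
They remain so when each $b_a$ shoots any ray into $W_a$ that avoids the other points.
In particular, independently for each $a$, the blue ray from $b_a$ can appear immediately after any one of $s/4$ red rays in $W_a$.
The rays in $W_a$ always occupy the same positions of the resulting linear word, and different choices give different subwords there.
Hence $\gamma(S)\ge(s/4)^k/(2n)=2^{\Omega(\sqrt n\log n)}$.
\end{proof}

\section{Full-crossing sets of rays}\label{sec:cross}

We now show that the minimum of $\mu(S)$ is $2^{n^{1/3+o(1)}}$, both in general and in strong general position.

\subsection{Point sets with few configurations}\label{sec:few}

\begin{theorem}\label{thm:few}
There are sets $S$ in strong general position from which every full-crossing set of rays has alternation number $O(n^{1/3}\log^{2/3}n)$.
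For these sets, $\mu(S)=2^{O(n^{1/3}\log^{5/3}n)}$.
\end{theorem}

The proof uses a blue set whose own points keep its rays from spreading over many directions.

\begin{lemma}\label{lem:block}
Let $b,N,k$ be positive integers and let $\Delta$ be an open disk.
There is a nonempty open set of placements of $k$ points in $\Delta$ with the following property.
For every full-crossing set of rays from these points, the directions of the upward inverse rays meet at most $(b+2N/b+3)(1+\log_2k)$ of the intervals $J_1,\dots,J_N$.
\end{lemma}

\begin{proof}
We use induction on $k$.
Any placement works if $k\le b+2$.
Otherwise, since translations and dilations preserve directions, we may assume that $\Delta$ has center $(0,0)$ and radius $2$.
Put $\eta=1/(20b)$.
For each $t\in\{0,1/b,\dots,1\}$, place a \emph{blocker} within distance $\eta$ of $(-t/2,-1/2)$.
Split the other points into two nonempty sets $X_1,X_2$ of size at most $k/2$.
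Place these inductively in the disks of radius $\eta$ about $(0,0)$ and $(1,0)$.

Call an inverse ray \emph{relevant} if it points upward with direction in $[0,1)$.
We claim that if $X_2$ has a relevant ray, then the relevant directions from $X_1$ differ by at most $2/b$.
Suppose not.
Let $L,L'$ support relevant rays from $X_1$ with directions $\theta$ and $\theta'>\theta+2/b$, and let $L''$ support a relevant ray from $X_2$ with direction $\theta''$.
At height $\eta$ the line $L'$ is to the left of $L''$.
The inverse rays are disjoint and not parallel, so $\theta''>\theta'$.

Choose a multiple $t$ of $1/b$ in $[\theta+1/(2b),\theta'-1/(2b)]$.
The corresponding blocker lies to the left of $L$, to the right of $L'$, and to the left of $L''$.
As $\theta<\theta'<\theta''$, these three half-planes have a bounded intersection.
So the inverse ray of the blocker meets one of the three lines, which is impossible in a full-crossing set.
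This proves the claim.

Thus the relevant directions from one of $X_1,X_2$ meet at most $2N/b+2$ intervals.
The blockers account for at most $b+1$ more, and the induction hypothesis applies to the other set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:few}]
Let $N=\lceil(n/\log n)^{2/3}\rceil$ and $b=\lceil\sqrt N\rceil$.
Use Lemma~\ref{lem:block} to place $n$ blue points generically in the disk of Lemma~\ref{lem:clusters}, and extend them to $S$ as in that lemma.
Given a full-crossing set from $S$, apply Lemma~\ref{lem:clusters} to its inverse rays with $g=O(\sqrt N\log n)$.
The alternation number is $O(n/N+\sqrt N\log n)=O(n^{1/3}\log^{2/3}n)$, and the bound on $\mu(S)$ follows.
\end{proof}

\subsection{A lower bound for every point set}\label{sec:many}

\begin{theorem}\label{thm:many}
Every set $S$ in general position has $\mu(S)=2^{\Omega(n^{1/3}/\log n)}$.
\end{theorem}

Rays through a generic common point are full-crossing, so $\mu(S)\ge1$.
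Put $F=\lceil\log_2(2n\mu(S))\rceil$.
We must show that $F=\Omega(n^{1/3}/\log n)$.

The idea is as follows.
A curve that crosses each dual line once and passes suitably through $k$ red--blue crossings yields $2^k$ words.
We build many candidate curves from the bundles.
If a candidate meets a line twice, then that line can itself be bent through the vertices in between.
Each line can absorb only $O(F)$ vertices in this way, so some candidate succeeds unless $F$ is large.

\subsubsection{Tracks, arches and tokens}

A sequence of points is \emph{monotone} for a line if their positions relative to it (below, on, above) form a monotone sequence.
A \emph{track of size $k$} is a sequence $z_0,\dots,z_{k+1}$ with increasing abscissae that is monotone for every line of $\cL$ and satisfies the following condition.
The points $z_1,\dots,z_k$ are red--blue crossings on $2k$ distinct lines, each passing strictly above $z_0$ and strictly below $z_{k+1}$.

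\begin{lemma}\label{lem:track}
Every track has size at most $F$.
\end{lemma}

\begin{proof}
Suppose that the graph of a continuous function $\zeta$ meets each line $q^*\in\cL$ exactly once, crossing it at abscissa $\theta_q$, and that these abscissae are distinct.
Let $L_q$ be the line through $q$ with direction $\theta_q$.
If $\zeta$ crosses $q^*$ from below, then for $p\ne q$ we have $q^*(\theta_p)>\zeta(\theta_p)=p^*(\theta_p)$ exactly when $\theta_p<\theta_q$.
This says that $q$ lies strictly above $L_p\cap L_q$ for all $p\ne q$.
Likewise, $q$ lies strictly below all these points if $\zeta$ crosses $q^*$ from above.
Shooting along $L_q$, downward in the first case and upward in the second, gives a full-crossing set.
Its configuration lists the lines crossed from below in the order of crossing, followed by the lines crossed from above in the order of crossing.

Now take a track of size $k\ge1$.
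Move $z_0$ and $z_{k+1}$ slightly into generic position; this preserves monotonicity.
Join consecutive points by segments, and extend the path at both ends along the line $z_0z_{k+1}$.
The resulting curve crosses every line of $\cL$ exactly once.
Perturb it so that it contains no crossing of two lines other than $z_1,\dots,z_k$.
It can pass just above or just below each $z_t$, and this choice exchanges a red and a blue letter in fixed positions.
We get $2^k$ linear words, so $2^k\le2n\mu(S)$.
\end{proof}

An \emph{arch of weight $q\ge1$} on a line $\ell\in\cL$ is a sequence $z_0,\dots,z_{q+1}$ that is monotone for every other line of $\cL$ and satisfies the following conditions.
The abscissae increase, except that the first two or the last two may be equal.
The ends are distinct points of $\ell$, and the closed segment between them is the \emph{base}.
The points $z_1,\dots,z_q$ lie strictly on one side of $\ell$.
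They are red--blue crossings on $2q$ distinct lines, all of smaller slope than $\ell$.

\begin{lemma}\label{lem:tokens}
Each line of $\cL$ can be given a multiset of at most $2F$ of its points, called \emph{tokens}, so that the base of any arch of weight $q$ on it contains at least $q$ of them.
\end{lemma}

\begin{proof}
Consider arches on one side of $\ell$ with pairwise-disjoint bases.
Their concatenation is monotone for every other line.
A line through an inner point of an arch meets its base, so different arches use different lines.
Keep the inner points, and add a far left and a far right point of $\ell$, both moved slightly to the side of the arches.
This is a track, so the total weight is at most $F$.

Let $\phi(\theta)$ be the largest total weight of such a family whose bases have abscissae at most $\theta$.
The function $\phi$ is nondecreasing with values in $\{0,\dots,F\}$.
An arch of weight $q$ with base over $[a,b]$ gives $\phi(b)\ge\phi(a')+q$ for all $a'<a$.
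So it suffices to place one token for each unit of each jump of $\phi$, and to do the same for the other side.
\end{proof}

Put $s=16F$.
If $s>m/60$ we are done, so we may apply Lemma~\ref{lem:bundles}.
Tokens are defined after any reflection that it requires.
There are at most $4nF$ of them.
If $|\cK|\le8nF$, then $F^3=\Omega(n)$ and we are done again.
Otherwise, discard the bundles whose region $Q_K$ contains a token.
We still have $|\cK|=\Theta(n^2/s^2)$.

\begin{lemma}\label{lem:clean}
The lines of a remaining bundle $K$ are pairwise disjoint over $I_K$.
\end{lemma}

\begin{proof}
Suppose that $c,c'\in K$ meet at $p$ over $I_K$, where $c$ has the larger slope.
Let $v$ be a crossing of $c'$ with a line of $\cR$ over $I_K$.
By the half-turn we may assume that $v$ is to the left of $p$.
The triangle bounded by $c$, $c'$ and the vertical through $v$ lies in $Q_K$.

Consider the lines of $\cL$ that avoid $v$ and meet both sides of the triangle incident to $v$; the line $c$ is one.
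Let $\ell$ be the one meeting $vp$ closest to $v$, at $z'$, and let $z$ be its point on the vertical side.
The sequence $z,v,z'$ is monotone for the two lines through $v$ and for the lines above $v$.
If it were not monotone for some other line below $v$, that line would meet both $zv$ and $vz'$.
It would then contradict the choice of $\ell$, or be a third line through $z'$.
So $z,v,z'$ is an arch on $\ell$ with base in $Q_K$, and $Q_K$ contains a token.
\end{proof}

Thus $Q_K$ is a trapezoid, and we call its two vertical sides \emph{gates}.
If $\ell\in\cL$ meets a gate $g$, put
\[
h(\ell,g)=\sum_{z}\frac1{\nu(z,g)}.
\]
Here $z$ runs over the tokens of $\ell$, and $\nu(z,g)$ is the number of gates meeting the closed segment from $z$ to $\ell\cap g$.
For a given token, each value of $\nu$ occurs at most twice.
Therefore
\begin{equation}\label{eq:heat}
\sum_{\ell,g}h(\ell,g)=O(nF\log n).
\end{equation}

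\subsubsection{Trajectories}

For $c\in K$, use (a) to fix crossings $u(K,c)$ and $v(K,c)$ of $c$ with lines of $\cR$, over $(\theta_K^-,\theta_K^0)$ and $(\theta_K^0,\theta_K^+)$ respectively.
Suppose that some lines in each bundle are declared \emph{active} in it.

If $c$ and $c'$ are consecutive active lines of $K$, with $c$ below $c'$, the segment from $u(K,c)$ to $v(K,c')$ is a \emph{link}.
It starts strictly below $c'$ and ends strictly above $c$.
If $c$ is active in $K$, the part of $c$ from $v(K,c)$ to $u(K',c)$ is a \emph{piece}, where $K'$ is the next bundle in which $c$ is active.
The piece is a ray if there is no such bundle.
Links and pieces alternate along paths of positive slope, which we call \emph{trajectories}.

For any $c\in K$, active or not, walk to the right from $v(K,c)$.
Follow $c$ up to the next bundle in which it is active, and then continue along the trajectory.
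Let $x_t$ be the number of lines of $\cR\cup\cB$ crossing the $t$th piece of this walk, the initial part on $c$ being the first.
Put
\[
D^+(K,c)=\sum_t\frac{1+x_t/s}{t}.
\]
Define $D^-(K,c)$ symmetrically, by walking to the left from $u(K,c)$.
Both numbers depend only on the active lines of bundles other than $K$.

A walk has at most $n$ pieces, since they start on distinct lines of $\cR$.
So $D^\pm=O(n\log n)$.
For each $t$, a piece is the $t$th piece of the walk from at most one active pair $(K,c)$.
There are $O(n^2/s)$ pieces, with $O(n^2)$ crossings on them in total.
Hence, for every choice of active lines,
\begin{equation}\label{eq:D}
\sum_{(K,c)\text{ active}}\bigl(D^+(K,c)+D^-(K,c)\bigr)=O\Bigl(\frac{n^2\log n}{s}\Bigr).
\end{equation}

Let $C$ be a large absolute constant.
The link from $c$ to $c'$ in $K$ is \emph{bad} if some $\ell\in\cL$ satisfies one of the following conditions.
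\begin{itemize}
\item[(B$^+$)] It meets the right gate $g$ of $K$ weakly above $c$ and strictly below $c'$, and $h(\ell,g)\ge1/(CD^+(K,c'))$.
\item[(B$^-$)] It meets the left gate $g$ of $K$ strictly above $c$ and weakly below $c'$, and $h(\ell,g)\ge1/(CD^-(K,c))$.
\end{itemize}

\begin{lemma}\label{lem:bad}
Among any $F+2$ consecutive links of a trajectory, at least one is bad.
\end{lemma}

\begin{proof}
Let $w_0,\dots,w_{2F+3}$ be the endpoints of these links, in order.
This sequence is monotone for each line of $\cR$.
The vertex just before a piece is strictly below the line of that piece, and the vertex just after it is strictly above.
So if the sequence were monotone for all of $\cL$, its two ends and one endpoint of each of the $F+1$ pieces would form a track.
This would contradict Lemma~\ref{lem:track}.

\medskip\noindent\emph{Finding an arch.}
Take a shortest window $w_i,\dots,w_j$ that fails to be monotone for some line.
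For any such line, minimality forces the inner vertices $w_{i+1},\dots,w_{j-1}$ to have the same position relative to it.
They do not lie on it, by the observations above.
So either they are strictly above the line and $w_i,w_j$ are weakly below it, or the reverse holds.
Lines of both kinds cannot occur, as two such lines would meet twice.
By the half-turn we may assume the first kind.

Among these lines, choose $\ell$ so that its intersection $z'$ with $w_{j-1}w_j$ is leftmost.
Subject to this, make its intersection $z$ with $w_iw_{i+1}$ rightmost.
Then $z,w_{i+1},\dots,w_{j-1},z'$ is monotone for every other line.
Indeed, a line violating this would be of the first kind and pass weakly above both $z$ and $z'$, so it would equal $\ell$.

The edge $w_iw_{i+1}$ is a link.
Otherwise it is a piece on a line $c$, which lies above $\ell$ from $w_{i+1}$ on.
Then $w_{i+1}$ is on $c$, $w_{i+2}$ is above $c$, and $w_j$ is below $c$, contradicting minimality.
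So let $w_iw_{i+1}$ be the link from $c$ to $c'$ in a bundle $K$.

Suppose that the inner vertices lie on $q$ pieces, and keep one inner vertex from each.
The line of each of these pieces passes strictly above $z$.
By monotonicity it passes weakly below $z'$, so it has smaller slope than $\ell$.
Monotonicity also shows that these $q$ lines are distinct.
The red lines through the kept vertices are distinct too, and have negative slope.
We have therefore found an arch of weight $q$ on $\ell$, with base $zz'$.

\medskip\noindent\emph{Locating its base.}
The point $z'$ lies to the right of $\theta_K^+$.
Otherwise both $z$ and $z'$ would be in the trapezoid $Q_K$, which would then contain a token.
At $\theta_K^+$ the trajectory runs on $c'$, so $\ell$ is strictly below $c'$ there.

By minimality, all inner vertices are strictly above $c$.
If $z'$ were strictly below $c$, then $c$ would be a line of the first kind meeting $w_{j-1}w_j$ to the left of $z'$, contrary to the choice of $\ell$.
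Thus both $z$ and $z'$ are weakly above $c$.
So the base meets the right gate $g$ of $K$ weakly above $c$ and strictly below $c'$.

\medskip\noindent\emph{Estimating $h(\ell,g)$.}
Every line crossing the base meets the trajectory between $z$ and $z'$.
This part is covered by at most $q+1$ links and the first $q$ pieces of the walk defining $D^+(K,c')$.
A line meeting a link either meets the left gate of its bundle, or crosses one of the two linked lines over the interval of the bundle.
By (c), a link is therefore met by $O(s)$ lines of $\cR\cup\cB$.
By (d), the number of gates meeting the base is
\[
O\Bigl(\sum_{t\le q}(1+x_t/s)\Bigr)\le Cq\,D^+(K,c'),
\]
provided $C$ is large enough.
The base contains at least $q$ tokens of $\ell$, so $h(\ell,g)\ge1/(CD^+(K,c'))$.
The link satisfies (B$^+$).
\end{proof}

\subsubsection{Choosing the active lines}

\begin{lemma}\label{lem:active}
The active lines can be chosen so that at least $s|\cK|/2$ pairs $(K,c)$ are active and $O(nF\log^3n)$ links are bad.
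\end{lemma}

\begin{proof}
Put $T=3\ln n$ and $\kappa=\varepsilon n/(sF\log^2n)$, for a small constant $\varepsilon>0$.
In each bundle $K$ we run the following deterministic process.
For each gate $g$ of $K$, every line $\ell$ meeting $g$ with $h(\ell,g)>0$ acts at the times that are positive multiples of $1/(\kappa h(\ell,g))$.
Ties are broken in a fixed order.
At the right gate, an action deletes the lowest surviving line of $K$ strictly above $\ell\cap g$, if there is one.
At the left gate, it deletes the highest surviving line strictly below $\ell\cap g$, if there is one.
Let $t(K,c)\in(0,\infty]$ be the time at which $c$ is deleted.

Independently for each $K$, choose $\tau_K\in[0,T]$ with density $e^\tau/(e^T-1)$.
Declare $c$ active in $K$ if $\tau_K<t(K,c)$.
By~\eqref{eq:heat}, the number of inactive pairs is always $O(T\kappa nF\log n)=O(\varepsilon n^2/s)$.
This is at most $s|\cK|/2$ when $\varepsilon$ is small.

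Fix $c\in K$ and condition on the choices in all other bundles.
This fixes $\delta=CD^+(K,c)/\kappa$.
Write $t=t(K,c)$.
Suppose that a link ending on $c$ in $K$ satisfies (B$^+$) with the line $\ell$.
At time $\tau_K$, the line $c$ is then the lowest survivor above $\ell$ at the right gate, and $\ell$ acts there again within time $\delta$.
Hence $t-\delta\le\tau_K<t$.
The probability of this event is at most
\[
\delta\,\frac{e^{\min(t,T)}}{e^T-1}
=\delta\Bigl(\Pr[c\text{ is active in }K]+\frac1{e^T-1}\Bigr).
\]
The same holds for (B$^-$), with $D^-$ in place of $D^+$.

Now take expectations and sum over the $O(n^2)$ pairs $(K,c)$.
Since $D^\pm(K,c)$ is independent of $\tau_K$, the first terms contribute $O(n^2\log n/(s\kappa))$ by~\eqref{eq:D}.
The second terms contribute $O(\log n/\kappa)$, as $D^\pm=O(n\log n)$ and $e^T=n^3$.
So the expected number of bad links is $O(nF\log^3n)$, and some outcome attains this bound.
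\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:many}]
Choose the active lines as in Lemma~\ref{lem:active}, and let $Z$ be the number of bad links.
There are at least $(s/2-1)|\cK|=(8F-1)|\cK|$ links.

Consider the last link of a trajectory.
The line on which it ends is either active in no later bundle, or is the top active line of the next bundle in which it is active.
So at most $n+|\cK|$ trajectories contain a link.
Removing the bad links cuts them into at most $n+|\cK|+Z$ runs.
By Lemma~\ref{lem:bad}, each run has at most $F+1$ links.
Therefore
\[
(8F-1)|\cK|\le Z+(F+1)(n+|\cK|+Z),
\]
which gives $|\cK|\le n+Z=O(nF\log^3n)$.
Since $|\cK|=\Omega(n^2/F^2)$, we obtain $F^3=\Omega(n/\log^3n)$.
Finally, $\mu(S)\ge2^{F-1}/(2n)=2^{\Omega(n^{1/3}/\log n)}$.
\end{proof}

\section{Final remarks and open questions}

Theorem~\ref{thm:disjoint} needs some assumption on the position of the points.
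If they all lie on a line, with the red points first, disjoint rays realize just one configuration.
We have not tried to optimize constants, and we do not know whether $\log\gamma^{\min}_{\rm gp}(n)/(\sqrt n\log n)$ has a limit.

For full-crossing sets, Theorems~\ref{thm:few} and~\ref{thm:many} place the minimum of $\log\mu(S)$ between $\Omega(n^{1/3}/\log n)$ and $O(n^{1/3}\log^{5/3}n)$.
The exponent $1/3$ is thus settled, but the correct logarithmic factor remains open.

\end{document}
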